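\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{Secure Network Coding without Flows:\\ A Short Proof for Wiretap Networks of Type II}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
El~Rouayheb, Soljanin and Sprintson showed that a multicast network can be protected against a wiretapper, at the optimal rate, by a coset code at the source and a suitable linear network code. They also bounded the field size needed, independently of the size of the network. Their proof relies on a flow-based algorithm and on a separate theory of minimal networks. We give a short, self-contained proof that needs neither. We visit the edges once, forward a packet whenever possible, and maintain one submodular inequality. This inequality guarantees decoding, and it also limits the number of edges that do more than forward.
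\end{abstract}

\section{Introduction}

Let a source $s$ be joined to $t$ receivers $R_1,\dots,R_t$ by an acyclic directed network $G=(V,E)$ of unit capacity edges, with min-cut $n$ to every receiver. Linear network coding can deliver $n$ symbols to all the receivers at once \cite{Ahl,Li}. Our subject is the delivery of $k\le n-\mu$ symbols in such a way that a wiretapper who reads any $\mu$ edges learns nothing about them.

Cai and Yeung \cite{CY} posed this problem and solved it over fields with more than $\binom{|E|}{\mu}$ elements. Feldman \emph{et al.}\ \cite{Fel} showed that smaller fields suffice at a lower rate. El~Rouayheb, Soljanin and Sprintson \cite{RSS} brought the coset codes of Ozarow and Wyner \cite{OW} to networks. Their main result is a criterion for secrecy \cite[Thm.~1]{RSS}, together with the existence of a network code that meets it over every field $\F$ with
\begin{equation}\label{eq:main}
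q\ge\binom{N-1}{\mu-1}+t .
\end{equation}
Here one may take $N=|E|$ \cite[Thm.~2]{RSS} or $N=2n^3t^2+1$ \cite[Cor.~1]{RSS}. (A misprint in the latter statement is discussed in Remark~\ref{rem:k}.) Guang and Yeung \cite{GY} later gave bounds in terms of the topology of $G$. Silva and Kschischang \cite{SK} used rank-metric codes to obtain secrecy over extension fields of degree at least $n$.

The proof of \eqref{eq:main} in \cite{RSS} has several layers. Menger's theorem supplies a flow to each receiver. The Linear Information Flow (LIF) algorithm of Jaggi \emph{et al.}\ \cite{Jag} follows these flows, with added constraints for secrecy. To remove the dependence on $|E|$, the network is replaced by a minimal one, the encoding complexity theorem of Langberg, Sprintson and Bruck \cite{LSB} is invoked, and the code is carried back to $G$ \cite{LSB2}.

We prove the criterion, and we prove \eqref{eq:main} with
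\[
N=\min\Bigl\{|E|,\ nt+n^3\tbinom t2\Bigr\}.
\]
Since $nt+n^3\binom t2\le n^3t^2$, this contains both bounds. The proof works on $G$ itself and uses only counting and the dimension formula for subspaces. It follows one quantity: the dimension of what a set of nodes already knows, plus the number of unused edges entering the set. We borrow this quantity from the theory of arborescence packings \cite{Lov,DNS}. The main observation is that if it decides when to forward and when to code, then few edges code, so no minimal network has to be built or analyzed.

Section~\ref{sec:coset} recalls coset coding and proves the secrecy criterion. Section~\ref{sec:design} constructs the network code. Section~\ref{sec:size} removes the dependence on the network size. Section~\ref{sec:con} compares the argument with earlier ones, and Section~\ref{sec:conc} concludes.

\section{Coset Coding for Wiretap Networks}\label{sec:coset}

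Fix integers $k\ge1$ and $\mu\ge0$ with $k+\mu\le n$. Let $\HH$ be any $k\times n$ matrix of rank $k$ over $\F$, and let $U$ be its row space. To send a message $S\in\F^k$, the source draws $Y\in\F^n$ uniformly among the solutions of $\HH Y=S$.

A \emph{linear network code} gives each edge $e$ a row vector $c_e\in\F^n$, and $e$ carries the packet $c_eY$. Unless $e$ leaves the source, $c_e$ must lie in the span of the vectors on the edges entering its tail. The code is \emph{feasible} if the vectors entering each receiver span $\F^n$. Every receiver then recovers $Y$, and hence $S$. For $W\subseteq E$, write $\langle W\rangle$ for the span of $\{c_e:e\in W\}$ and $Z_W$ for the packets on $W$. Entropies are taken to base $q$.

Suppose that $\langle W\rangle\cap U=\{0\}$, and let the rows of a matrix $C$ be a basis of $\langle W\rangle$. The rows of $\HH$ and $C$ together are independent, so the map $y\mapsto(\HH y,Cy)$ is onto and all its fibers have the same size. Thus $CY$ is uniform given any value of $S$. As $Z_W$ is a function of $CY$, it is independent of $S$.

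Conversely, in a feasible code some $n-k+1$ edges entering $R_1$ carry independent vectors. Their packets leave $q^{k-1}$ candidates for $Y$, and so at most that many for $S$. We have proved the criterion of \cite{RSS}, with no MDS assumption on $\HH$.

\begin{theorem}\label{th:crit}
Suppose that a feasible linear network code satisfies
\begin{equation}\label{eq:sec}
\langle W\rangle\cap U=\{0\}\quad\text{for all } W\subseteq E \text{ with } |W|\le\mu .
\end{equation}
Then every receiver decodes $S$, and $H(S|Z_W)=H(S)$ whenever $|W|\le\mu$. A wiretapper allowed more than $n-k$ edges can choose $W$ with $H(S|Z_W)\le k-1$.
\end{theorem}

\section{Network Code Design}\label{sec:design}

We assign vectors to the edges one at a time, in an order in which each edge comes after all the edges entering its tail. An edge is \emph{pending} until it has a vector.

\subsection{The Invariants}

At any moment, and for any set $X$ of nodes, let $K(X)$ be the span of the vectors on the assigned edges with head in $X$, except that $K(X)=\F^n$ if $s\in X$. An edge \emph{enters} $X$ if its head is in $X$ and its tail is not. Let $\rho(X)$ be the number of pending edges entering $X$, and put
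\[
\phi(X)=\dim K(X)+\rho(X).
\]
We maintain two invariants.
\begin{itemize}
\item[(A)] $\phi(X)\ge n$ for every set $X$ that contains a receiver.
\item[(B)] $\langle W\rangle\cap U=\{0\}$ for every set $W$ of at most $\mu$ assigned edges.
\end{itemize}
At the start, (A) is the min-cut hypothesis and (B) is trivial. At the end, (A) for $X=\{R_j\}$ is feasibility and (B) is \eqref{eq:sec}.

The function $\phi$ has two elementary properties.
\begin{itemize}
\item[(P1)] Assigning $c\in K(u)$ to an edge $e$ with tail $u$ lowers $\phi(X)$ by one if $e$ enters $X$ and $c\in K(X)$. Otherwise $\phi(X)$ does not change.
\item[(P2)] $\phi(X\cap T)+\phi(X\cup T)\le\phi(X)+\phi(T)$, and equality forces $K(X\cap T)=K(X)\cap K(T)$.
\end{itemize}
For (P1), an edge entering $X$ lowers $\rho(X)$ by one, and raises $\dim K(X)$ by one exactly when $c\notin K(X)$. Any other edge changes neither term, since $K(u)\subseteq K(X)$ when $u\in X$. For (P2), the inequality holds for $\rho$ edge by edge. It holds for $\dim K$ because $K(X\cup T)=K(X)+K(T)$ and $K(X\cap T)\subseteq K(X)\cap K(T)$, which also gives the equality case.

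Call $X$ \emph{$j$-tight} if $R_j\in X$ and $\phi(X)=n$. While (A) holds, a $j$-tight set stays $j$-tight by (P1), and the union of two $j$-tight sets is $j$-tight by (P2).

\subsection{Assigning One Edge}

Let $e$ be the next edge and $u$ its tail. Call $e$ \emph{critical for $j$} if it enters a $j$-tight set. In that case let $X_j$ be the union of all $j$-tight sets that omit $u$, and put $L_j=K(X_j)$. Thus $X_j$ is the largest $j$-tight set omitting $u$, and $e$ enters it. By (P1), any $c\in K(u)$ that avoids all these subspaces $L_j$ preserves (A). Moreover,
\begin{equation}\label{eq:proper}
K(u)\not\subseteq L_j .
\end{equation}
Indeed, no pending edge enters $u$, and $e$ does not enter $X_j\cup\{u\}$. So adding $u$ to $X_j$ lowers $\rho$, and by (A) it must raise $\dim K$.

We choose $c_e$ as follows.
\begin{enumerate}
\item If the zero vector, or the vector of an edge entering $u$, avoids all the $L_j$, then we use it.
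\item Otherwise we call $e$ \emph{fresh}. We pick $c_e\in K(u)$ outside all the $L_j$, and outside each subspace $U+\langle A\rangle$ that does not contain $K(u)$. Here $A$ ranges over the sets of $\mu-1$ earlier fresh edges. If there are fewer than $\mu-1$ such edges, $A$ is the set of all of them.
\end{enumerate}
A fresh edge is critical for some $j$, since otherwise the zero vector would be used. When $\mu=0$ there are no sets $A$, and we read $\binom{N-1}{-1}$ as $0$.

\emph{The choice exists.} Suppose that $e$ is at most the $N$th fresh edge, where $N\ge n$, and that $q$ satisfies \eqref{eq:main}. There are at most $\binom{N-1}{\mu-1}$ sets $A$, so at most $q$ subspaces are to be avoided. By \eqref{eq:proper}, $d=\dim K(u)\ge1$ and each of them meets $K(u)$ in a proper subspace. Together they cover at most $1+q(q^{d-1}-1)<q^d$ vectors of $K(u)$.

\emph{The choice preserves (B).} Step 1 creates no new nonzero vector, so every nonzero vector in use belongs to a fresh edge. It is therefore enough to show, in Step 2, that $\langle A\cup\{e\}\rangle\cap U=\{0\}$ for each $A$. If $c_e\notin U+\langle A\rangle$, this follows at once from $\langle A\rangle\cap U=\{0\}$.

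If $c_e\in U+\langle A\rangle$, then $K(u)\subseteq U+\langle A\rangle$ by our choice of $c_e$. The latter space has dimension at most $k+\mu-1<n$, so $u\ne s$. For an edge $g$ entering $u$, write $c_g=h+a$ with $h\in U$ and $a\in\langle A\rangle$. Then $h\in\langle A\cup\{g\}\rangle\cap U$, so $h=0$ by (B). Hence $K(u)\subseteq\langle A\rangle$, and $\langle A\cup\{e\}\rangle=\langle A\rangle$ meets $U$ only in $0$.

There are at most $|E|$ fresh edges, and $|E|\ge n$. Taking $N=|E|$ gives the first bound.

\begin{theorem}\label{th:E}
If $q\ge\binom{|E|-1}{\mu-1}+t$, then for every $k\times n$ matrix $\HH$ of rank $k$ over $\F$ there is a feasible linear network code satisfying \eqref{eq:sec}. In particular, $k$ symbols can be multicast with perfect secrecy against a wiretapper on any $\mu$ edges.
\end{theorem}

\begin{example}[Butterfly Network]
Take the edge $uv$ and, for $i=1,2$, the edges $sw_i$, $w_iu$, $w_iR_i$ and $vR_i$. Let $n=2$, $k=\mu=1$, $q=3$ and $\HH=[1\ 1]$. The two source edges are fresh, and we may give them $[1\ 0]$ and $[0\ 1]$. The nodes $w_1$ and $w_2$ forward these vectors. When $uv$ is reached next, $X_i=\{w_i,v,R_i\}$, so $L_1$ and $L_2$ are the two coordinate axes and $uv$ is fresh. Avoiding $L_1$, $L_2$ and $U$ leaves the nonzero multiples of $[1\ 2]$.
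\end{example}

\section{Alphabet Size Independent of the Network}\label{sec:size}

We now show that the same construction never meets more than $nt+n^3\binom t2$ fresh edges. Write $X_j(e)$ and $L_j(e)$ for the sets $X_j$ and $L_j$ at the moment when $e$ is reached. By \eqref{eq:proper}, $\dim L_j(e)$ takes one of the $n$ values $0,\dots,n-1$.

\begin{lemma}\label{lem:inside}
Let $e$ come before $e'$. If both are critical for $j$ and $\dim L_j(e)=\dim L_j(e')$, then the tail of $e'$ lies in $X_j(e)$.
\end{lemma}

\begin{IEEEproof}
The set $X_j(e)$ is still $j$-tight when $e'$ is reached. If it omitted the tail of $e'$, it would lie in $X_j(e')$. Then $L_j(e')$ would contain both $L_j(e)$ and the vector $c_e\notin L_j(e)$, and would have larger dimension.
\end{IEEEproof}

\begin{lemma}\label{lem:drop}
Let $e$ be a fresh edge with tail $u\ne s$. Then $e$ is critical for two distinct indices $i,j$ such that, at the moment when $e$ is reached,
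\[
\phi(T\cap X_i\cap X_j)<\phi(T)\quad\text{for every set $T$ containing $u$.}
\]
\end{lemma}

\begin{IEEEproof}
Let $e$ be critical for $j$. By \eqref{eq:proper}, some edge entering $u$ has a vector $b\notin L_j$. Step 1 did not use $b$, so $b\in L_i$ for some $i\ne j$.

By (P2) and (A), intersecting with a tight set $X$ never raises $\phi$:
\[
\phi(T\cap X)\le\phi(T)+n-\phi(T\cup X)\le\phi(T).
\]
Hence $\phi(T\cap X_i\cap X_j)\le\phi(T\cap X_i)\le\phi(T)$. Suppose that both steps are equalities. From $\phi(T\cap X_i)=\phi(T)$ and (P2) we get $K(T\cap X_i)=K(T)\cap L_i$, which contains $b$. From the other equality, $(T\cap X_i)\cup X_j$ is $j$-tight. This set omits $u$, so $T\cap X_i\subseteq X_j$. Thus $b\in L_j$, a contradiction.
\end{IEEEproof}

\begin{theorem}\label{th:free}
Let $N=nt+n^3\binom t2$. The conclusion of Theorem~\ref{th:E} holds whenever $q\ge\binom{N-1}{\mu-1}+t$.
\end{theorem}

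\begin{IEEEproof}
By Section~\ref{sec:design}, it suffices to show that at most $N$ edges are fresh, up to and including the edge currently reached. The count does not use the vector of the current edge.

Label each fresh edge $e$ leaving $s$ by a pair $(j,\dim L_j(e))$, where $e$ is critical for $j$. Since $s\notin X_j(e)$, Lemma~\ref{lem:inside} shows that these labels are distinct. So there are at most $nt$ such edges.

Label every other fresh edge $e$ by $\{(i,\dim L_i(e)),\,(j,\dim L_j(e))\}$, with $i,j$ from Lemma~\ref{lem:drop}. There are $n^2\binom t2$ possible labels. Let $e_1,\dots,e_m$, in this order, share a label, and put
\[
T_0=V,\qquad T_l=T_{l-1}\cap X_i(e_l)\cap X_j(e_l).
\]
By Lemma~\ref{lem:inside}, the tail of $e_l$ lies in $T_{l-1}$. So $\phi(T_l)<\phi(T_{l-1})$ when $e_l$ is reached, by Lemma~\ref{lem:drop}. Now $\phi(V)=n$, and by (P1) no value of $\phi$ increases with time. Therefore $0\le\phi(T_m)\le n-m$ when $e_m$ is reached. Each label is thus used at most $n$ times, which gives at most $n^3\binom t2$ further fresh edges.
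\end{IEEEproof}

\begin{remark}\label{rem:k}
Corollary~1 of \cite{RSS} is printed with the bound $\binom{2k^3t^2}{\mu-1}+t$. The argument there gives $2n^3t^2$ in place of $2k^3t^2$, and Guang \cite{Gu} also quotes the result with the min-cut. The printed form is false for linear codes. For $19$ parallel edges with $t=1$, $k=2$ and $\mu=17$, it would allow $q=2$. Each of the two message bits would then be a sum of at least $18$ of the $19$ packets, so the sum of the two bits could be read from at most two edges.
\end{remark}

\section{Connections with Other Proofs}\label{sec:con}

\subsection{Secure Linear Information Flow}

The criterion of Theorem~\ref{th:crit} is from \cite{RSS}, and our proof of it is standard linear algebra. Choosing coding vectors greedily outside a few subspaces goes back to \cite{Li,Jag}. Avoiding the subspaces $U+\langle A\rangle$ is the idea of \cite{RSS}. Our check of (B) spells out the case of dependent coding vectors, which is passed over there.

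The difference lies in the receivers' constraints. The LIF algorithm fixes $nt$ paths in advance and keeps $t$ matrices invertible along them. Invariant (A) is just the min-cut hypothesis, updated as edges are used. For Theorem~\ref{th:E} alone, this removes the need for Menger's theorem, the paths and the matrices.

\subsection{Encoding Complexity}

The larger saving is in Theorem~\ref{th:free}. Paths fixed in advance may merge arbitrarily often, so the earlier proof has to choose them well and then bound their mergings. This is the content of \cite{LSB}. Han \cite{Han} and Xu, Shang and Han \cite{XSH} obtain bounds of the same kind by rerouting flows along alternating paths. Like Han, we charge each coding operation to a pair of receivers. In our construction, however, an edge codes only when tight sets force it to, and Lemmas~\ref{lem:inside} and~\ref{lem:drop} replace the whole analysis of minimal networks.

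With $\mu=0$, the proof also recovers the acyclic bound of \cite{LSB}. Over any field with $q\ge t$, there is a feasible code in which at most $n^3\binom t2$ edges not leaving the source combine packets.

\subsection{Packing Arborescences}

Maintaining a cut condition while edges are used up is the method of Lov\'asz's proof \cite{Lov} of Edmonds' branching theorem. Durand de Gevigney, Nguyen and Szigeti \cite{DNS} added a matroid rank to the cut function. Invariant (A) is their connectivity condition, restricted to sets that contain a receiver. They also use the equality case of submodularity to place an element in the span of an intersection, as we do in Lemma~\ref{lem:drop}. In their setting every node is a receiver and forwarding always suffices. We are not aware of an earlier use of this method to count the edges at which forwarding fails.

\section{Conclusion}\label{sec:conc}

We derived the secure multicast theorem of \cite{RSS}, with both of its general alphabet bounds, from one greedy pass over the original network. The same submodular function shows that the receivers can decode and that few edges code.

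Our count of fresh edges is quadratic in $t$. For $n=2$, it is known that $t-1$ coding points suffice \cite{FS}. It would be interesting to know whether tight sets give a count linear in $t$ for every fixed $n$, since this would lower the field size in Theorem~\ref{th:free}.

\end{document}
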